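\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{Homology operations for non-$k$-overlapping discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ad}{\operatorname{ad}}
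\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Dobrinskaya and Turchin described the homology of non-$k$-overlapping $d$-discs by means of a long bracket and a generalized Jacobi identity. We extend this description from multilinear operations to all power operations. For every $d$, $k$ and every prime $p$ we compute the $\Sigma_n$-equivariant mod $p$ homology of these spaces with labels. Modulo 2 we give generators and relations. We also compute the mod 2 homology of the unordered non-$k$-equal configuration spaces of $\R^d$, and of the $d$-fold loop spaces of the finite symmetric products of $S^d$.
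\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix $d\geq 1$ and $k\geq 2$. Write $\calB_d^{(k)}(n)$ for the space of $n$ numbered open discs in the unit $d$-disc, no $k$ of which have a common point. It is $\Sigma_n$-homotopy equivalent to the space $\calM_d^{(k)}(n)$ of $n$-tuples in $\R^d$ without $k$ equal entries. For $k=2$ these spaces form the little discs operad $\calB_d$, and in general they form a $\calB_d$-bimodule. For a pointed space $Z$ of labels put
\begin{align*}
\calE_d^{(k)}(Z)&=\bigoplus_{n\geq 0}\widetilde H_*\bigl((\calB_d^{(k)}(n)\times E\Sigma_n)_+\wedge_{\Sigma_n}Z^{\wedge n};\,\F_p\bigr),\\
\calU_d^{(k)}(Z)&=\bigoplus_{n\geq 0}\widetilde H_*\bigl(\calB_d^{(k)}(n)_+\wedge_{\Sigma_n}Z^{\wedge n};\,\F_p\bigr).
\end{align*}
For $Z=S^0$ these are the equivariant homology of the spaces $\calM_d^{(k)}(n)$ and the homology of the unordered spaces $\calM_d^{(k)}(n)/\Sigma_n$. The two agree when $p\geq k$, since the isotropy groups then have order prime to $p$. For $Z=\{x_1,\ldots,x_n\}_+$, the part of either in which each label occurs once is $H_*\calB_d^{(k)}(n)$. We call it the \emph{multilinear part}.

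The multilinear part is well understood. Bj\"orner and Welker~\cite{BW} found the groups, and the representations of $\Sigma_n$ were determined in~\cite{SW,GT}. The main theorem of Dobrinskaya and Turchin~\cite[Theorems~3.4 and~3.6]{DT} says that for $k\geq3$ the left action of $H_*\calB_d$ produces all classes from the class of one disc and a long bracket $\{x_1,\ldots,x_k\}$. The relations are the symmetry of the long bracket, $[x_1,x_2]=0$, and a generalized Jacobi identity; the right action obeys Leibniz rules. Kosar~\cite{Kos} extended the description of the left action to certain colored configurations, and Grossnickle~\cite{Gro} studied compositions between different values of $k$. Petersen~\cite{Pet} treated more general ambient spaces.

For $k=2$ the multilinear part is only the first half of F.~Cohen's theorem~\cite{CLM}. The second half describes all of $\calE_d^{(2)}(Z)$ by Dyer--Lashof operations. In this paper we prove the second half for every $k$. It does not reduce to taking group homology of the modules in~\cite{DT}: already for $n=k=p$ the Euler class is a non-zero differential in the Borel spectral sequence. In the answer, long brackets are applied to Dyer--Lashof operations as well as to points, and their length varies. An operation of length $\ell$ counts as $p^\ell$ points towards the threshold $k$.

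The unordered spaces go back to Arnold~\cite{Arn}. For $d=2$ they consist of polynomials without $k$-fold roots, and their homology is known~\cite{Vas,GKY}. For general $d$, Kallel~\cite{Kal1,Kal2} identified their stable homology with that of $\Omega^d_0SP^{k-1}(S^d)$, and Kupers and Miller~\cite{KM} studied homological stability and rational models. The equivariant topology of $\calM_d^{(k)}(n)$ also underlies coincidence theorems of Borsuk--Ulam type~\cite{KV}. We know of no earlier computation of $\calE_d^{(k)}$ or $\calU_d^{(k)}$ for $d\geq3$ at a prime $p<k$.

Our method is to regard both objects as $d$-fold loop spaces in a category of coalgebras, where the diagonal splits a configuration into two parts. This transfer coproduct is classical; compare its use in~\cite{Knu}. The delooping is a chain-level form of results in~\cite{Kal2,KM,KKM}. In the equivariant case we show that the delooping is given by a monomial ring, even as an $E_\infty$-algebra over $\F_p$. We then imitate the decompositions of fat wedges and of polyhedral products over shifted complexes~\cite{Por,GrT}. In the multilinear case with $d=1$, the link with monomial rings and polyhedral products is due to~\cite{PRW,Dob}. The unordered case needs a further tower of fibrations, modeled on the EHP sequence.

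\subsection{Notation}\label{ss:notation}

Coefficients are in $\F=\F_p$. All vector spaces carry a degree $|\cdot|$ and a \emph{weight}, the number of points. We say that a weight is \emph{light} if it is less than $k$, and \emph{heavy} otherwise. We take $Z$ to be a pointed simplicial set with homology of finite type, and $x$ always runs through a fixed homogeneous basis of $\widetilde H_*Z$. Exterior and divided power algebras are written $\Lambda$ and $\Gamma$.

\subsection{Main results}\label{ss:main}

Theorem~\ref{t:equiv} computes $\calE_d^{(k)}(Z)$ for all $d$, $k$, $p$ and $Z$. Theorem~\ref{t:present} presents it by generators and relations for $p=2$. Theorem~\ref{t:unord} computes $\calU_d^{(k)}(Z)$ for $p=2$ and $d\geq2$. Two applications are in Section~\ref{s:application}.

We do not compute $\calU_d^{(k)}(Z)$ at odd primes $p<k$. We also do not make the right action explicit on the classes that are not multilinear.

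\section{Homology of free algebras and of symmetric powers}\label{s:recall}

For a graded vector space $U$ let $W_d(U)$ be the homology of the free $C_*\calB_d$-algebra on $U$. Thus $W_1(U)$ is the tensor algebra. We put $W_0(U)=\F\oplus U$. The homology of any $C_*\calB_d$-algebra is an algebra over the monad $W_d$. In particular, the left action makes $\calE_d^{(k)}(Z)$ and $\calU_d^{(k)}(Z)$ into $W_d$-algebras. Cohen gave an explicit basis of $W_d(U)$ at every prime. Our proofs use it only for $p=2$.

\begin{theorem}[{F.~Cohen \cite[III.3]{CLM}}]\label{t:cohen}
Let $p=2$ and $d\geq 2$. Then $W_d(U)$ is the polynomial algebra on the classes $Q_{i_1}\cdots Q_{i_r}\lambda$ with $r\geq0$ and $1\leq i_1\leq\dots\leq i_r\leq d-1$. Here $\lambda$ runs through the basic Lie monomials in a basis of $U$, the bracket has degree $d-1$, and $|Q_iy|=2|y|+i$.
\end{theorem}

Put $\calD(Z)=\bigoplus_n\widetilde H_*((E\Sigma_n)_+\wedge_{\Sigma_n}Z^{\wedge n})$. We use admissible Dyer--Lashof monomials $Q^I$ and their excess as in~\cite[I.2]{CLM}; the empty monomial has infinite excess.

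\begin{theorem}[{\cite[I.4]{CLM}}]\label{t:DL}
The algebra $\calD(Z)$ is free graded commutative. The classes $Q^Ix$ with $I$ admissible of excess at least $|x|$ consist of a set of free generators together with the iterated $p$-th powers of the polynomial ones. The weight of $Q^Ix$ is $p^{\ell}$, where $\ell$ is the length of $I$.
\end{theorem}

Put $\calK(Z)=\bigoplus_n\widetilde H_*(Z^{\wedge n}/\Sigma_n)$. A \emph{Steenrod sequence} is a sequence $I=(i_1,\ldots,i_\ell)$ with $i_j\geq 2i_{j+1}$ and $i_\ell\geq2$. Its excess is $i_1-i_2-\dots-i_\ell$. The empty sequence is allowed, and has excess $0$.

\begin{theorem}[Cartan, Dold, Nakaoka, Milgram \cite{Car,Dol,Nak,Mil}]\label{t:sym}
Let $p=2$. Then $\calK(Z)\cong\bigotimes_x\calK(S^{|x|})$. The algebra $\calK(S^0)$ is polynomial on one class of weight $1$. For $r\geq1$, the algebra $\calK(S^r)$ is exterior, with a generator of degree $r+\sum i_j$ and weight $2^\ell$ for each Steenrod sequence of excess at most $r$.
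\end{theorem}

\section{$\calE_d^{(k)}$ and $\calU_d^{(k)}$ as algebras}\label{s:statements}

The same combinatorial data describe both answers.

\begin{definition}\label{d:alphabet}
An \emph{alphabet} $\calA$ is a totally ordered set of \emph{letters} $z$. Each has a degree $|z|>0$, a weight $0<w_z<k$ and a \emph{height} $2\leq a_z\leq\infty$. There are finitely many letters in each degree. We require that $(a_z-1)w_z<k$ if $a_z$ is finite, that $a_z=2$ if $p$ and $|z|$ are odd, and that $a_z\in\{2,\infty\}$ if $p=2$.
\end{definition}

Let $\bn=(n_z)_{z\in\calA}$ be a non-zero, finitely supported family of non-negative integers. For $z\in\supp\bn$ write $n_z=qa_z+r$ with $0\leq r<a_z$, taking $q=0$ if $a_z=\infty$. Set
\begin{equation}\label{eq:bch}
(b_z,c_z,h_z)=
\begin{cases}
\bigl((r-1)w_z,\ w_z,\ 2q+1\bigr),& r>0,\\
\bigl(0,\ (a_z-1)w_z,\ 2q\bigr),& r=0.
\end{cases}
\end{equation}
For a letter of height 2 this is simply $(0,w_z,n_z)$. The \emph{pivot} of $\bn$ is the first of the letters $v\in\supp\bn$ for which $c_v$ is minimal. The \emph{load} of a subset $J\subset\supp\bn$ is
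$$
\rho(J)=\sum_{z\in\supp\bn}b_z+\sum_{z\in J}c_z .
$$

\begin{definition}\label{d:critical}
The pair $(\bn,J)$ is \emph{critical} if $J$ contains the pivot $v$ and $\rho(J\setminus v)<k\leq\rho(J)$. Let $\calH(\calA)$ be the vector space whose basis is the set of critical pairs, with $(\bn,J)$ in weight $\sum n_zw_z$ and degree
$$
\sum_{z\in\supp\bn}(n_z|z|-h_z)+|J|-1-d .
$$
\end{definition}

The \emph{Dyer--Lashof alphabet} $\calA_{DL}$ has a letter $z$ for each class $y_z=Q^Ix$ of light weight, with $I$ admissible of excess at least $|x|+d$. The letter has the weight of $y_z$, and $|z|=|y_z|+d$. Its height is $2$ if $|z|$ is odd, and $\min(p,\lceil k/w_z\rceil)$ otherwise. In light weights $\calE_d^{(k)}(Z)$ equals $\calD(Z)$, so $y_z$ is an element of $\calE_d^{(k)}(Z)$.

\begin{theorem}\label{t:equiv}
For all $d\geq1$, $k\geq2$ and all primes $p$, the $W_d$-algebra $\calE_d^{(k)}(Z)$ contains a free $W_d$-subalgebra $W_d(\calH(\calA_{DL}))$ and $W_d$-subalgebras $\calL_z\ni y_z$ such that multiplication is an isomorphism
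$$
W_d\bigl(\calH(\calA_{DL})\bigr)\otimes\bigotimes_{z\in\calA_{DL}}\calL_z\ \xrightarrow{\ \cong\ }\ \calE_d^{(k)}(Z).
$$
If $a_z=2$, then $\calL_z=W_d(y_z)$. Otherwise $\calL_z\cong W_{d-1}(y_z)\otimes W_d(y'_z)$ as a vector space, where $y'_z$ has weight $a_zw_z$ and degree $a_z|z|-d-1$.
\end{theorem}

For $p=2$ all heights equal 2. Call a finite set of letters light or heavy according to its total weight. To each minimal heavy set $J$ we will attach a \emph{long bracket} $\{J\}\in\calE_d^{(k)}(Z)$, of weight $\sum_{z\in J}w_z$ and degree $\sum_{z\in J}|y_z|+(|J|-1)d-1$. For a light set put $\{J\}=0$.

\begin{theorem}\label{t:present}
Let $p=2$ and $d\geq2$. The $W_d$-algebra $\calE_d^{(k)}(Z)$ is generated by the classes $y_z$ and the long brackets. A complete set of relations is
\begin{gather}
[y_z,y_{z'}]=\{J\}\qquad\text{if $J$ consists of two distinct letters $z$ and $z'$},\label{eq:two}\\
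\sum_{z\in L}\bigl[y_z,\{L\setminus z\}\bigr]=0,\label{eq:jacobi}
\end{gather}
where $L$ runs through the sets of at least three letters in which all subsets of cardinality $|L|-2$ are light. In Theorem~\ref{t:equiv} the generator $(\bn,J)$ may be taken to be
\begin{equation}\label{eq:iterated}
\prod_{z\in J}\ad(y_z)^{n_z-1}\prod_{z\notin J}\ad(y_z)^{n_z}\,\{J\},
\end{equation}
with the operators applied in any chosen order.
\end{theorem}

\begin{remark}\label{r:multilinear}
Only letters of weight 1 contribute to the multilinear part. A critical pair is then a set of labels with a $k$-element subset containing its first element. So on $m$ labels there are $\binom{m-1}{k-1}$ such pairs, and Theorem~\ref{t:equiv} gives the additive description of~\cite[Proposition~3.9]{DT} at every prime. For $k\geq3$, relations \eqref{eq:two} and \eqref{eq:jacobi} become the mod 2 reductions of $[x_1,x_2]=0$ and of the generalized Jacobi identity of~\cite{DT}.
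\end{remark}

For the unordered case let $p=2$, and let $N$ be the least power of 2 with $N\geq k$. For $m\geq1$ define an alphabet $\calA_m$ as follows. Its letters are the pairs $u=(I,x)$ such that $m+|x|\geq2$ and $I=(i_1,\ldots,i_\ell)$ is a Steenrod sequence of excess less than $m+|x|$ with $2^\ell<k$. We put
$$
|u|=m+|x|+\textstyle\sum i_j,\qquad w_u=2^\ell,\qquad a_u=\infty .
$$
For $m\geq0$ let $\calS_m\subset\calK(\Sigma^mZ)$ be the subalgebra generated by the classes of light weight.

\begin{theorem}\label{t:unord}
For $p=2$, $d\geq2$ and $k\geq2$ there is an isomorphism of bigraded vector spaces
$$
\calU_d^{(k)}(Z)\cong\calS_0\otimes W_d\bigl(\calH(\calA_d)\bigr)\otimes\bigotimes_{m=1}^{d-1}\ \bigotimes_{u\in\calA_m}W_m(\theta_u),
$$
where, for $u\in\calA_m$, the class $\theta_u$ has weight $N$ and degree $N|u|/w_u-m-1$. For $Z=S^0$ one has $\calS_0=\F_2[x]$, and this is an isomorphism of algebras.
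\end{theorem}

Sections~\ref{s:weighted} and~\ref{s:monomial} prepare the proofs. The first two theorems are proved in Section~\ref{s:proof_equiv}, and the third in Section~\ref{s:proof_unord}.

\section{Configurations as a $d$-fold loop space}\label{s:weighted}

\subsection{Weighted spaces}

A \emph{weighted space} $Y$ is an $E_\infty$-algebra $C^*Y$ over $\F$, graded by weights $w\geq0$, whose part of weight 0 is $\F$. We require its cohomology in each weight to be bounded below and of finite type. A map $Y\to Y'$ is an algebra map $C^*Y'\to C^*Y$. All constructions take place in the resulting $\infty$-category, and all relative tensor products of cochain algebras are derived. Everything below applies equally to gradings that refine the weight.

The algebra $\F$ is a zero object $*$. The weightwise dual $C_*Y$ of $C^*Y$ takes products to tensor products, and its positive weight part preserves colimits. Pullbacks are given by
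\begin{equation}\label{eq:pullback}
C^*(X\times_BY)=C^*X\otimes_{C^*B}C^*Y .
\end{equation}
In each weight the bar construction for \eqref{eq:pullback} has finite length. In particular there is a convergent multiplicative spectral sequence
\begin{equation}\label{eq:EM}
\Ext_{H^*Y}(\F,\F)\Longrightarrow H_*\Omega Y .
\end{equation}
The chains on the fiber of $X\to B$ are $\operatorname{RHom}_{C^*B}(C^*X,\F)$. The holonomy action of $H_*\Omega B=\Ext_{C^*B}(\F,\F)$ on the homology of this fiber is the Yoneda product. It therefore depends only on the underlying map of $E_1$-algebras.

In the infinite products below, only finitely many factors contribute to each degree and weight. Such a product is the colimit of its finite subproducts. Hence maps from its factors to a monoid can be multiplied to give a map from the whole product.

\begin{lemma}\label{l:loops}
\textup{(1)} The functor $\Omega^e$ is an equivalence from weighted spaces to $E_e$-monoids in weighted spaces. Its inverse is the iterated bar construction $B^e$.

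\textup{(2)} Let $M\to E\to Y$ be a principal fibration, meaning that $E$ is the fiber of a map $Y\to Y'$ and $M=\Omega Y'$. Then $C_*Y\simeq\F\otimes_{C_*M}C_*E$. If $H_*E\to H_*Y$ is onto, then $H_*E$ is a free $H_*M$-module on any lift of a basis of $H_*Y$.
\end{lemma}

\begin{proof}
In each weight, $C_*(X\times_BY)$ has a natural finite filtration whose layers are shifts of $C_*X\otimes(\widetilde C_*B)^{\otimes s}\otimes C_*Y$. So pullbacks commute with geometric realizations. For a monoid $M$, realizing the fiber sequences $M\to M^{s+1}\to M^s$ gives $M\simeq\Omega BM$. The same filtration shows that $\Omega$ reflects equivalences: consider the lowest weight in which a map fails to be one. Hence also $B\Omega Y\simeq Y$. Both functors preserve products, so additivity~\cite[Theorem~5.1.2.2]{Lur} gives (1).

Thus the \v Cech nerve of $*\to Y'$ has realization $Y'$. Pulling it back to $Y$ gives the first claim of (2). A lift of a basis defines a map of modules $C_*M\otimes H_*Y\to C_*E$ whose cone is killed by $\F\otimes_{C_*M}-$. This functor preserves the lowest non-zero weight part of a module, so the cone is zero.
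\end{proof}

For a vector space $U$ in positive weights, let $S(U)$ be the weighted space whose cochains are the trivial square-zero extension $\F\oplus U^\vee$. We call it a \emph{sphere} if $U$ is one-dimensional. In general it is a wedge of spheres, and $\Sigma S(U)=S(\Sigma U)$. Maps from spheres to $Y$ form homotopy groups $\pi_*Y$, graded by degree and weight, and fiber sequences induce long exact sequences. A class is \emph{spherical} if it lies in the image of the Hurewicz map $\pi_*Y\to\widetilde H_*Y$.

\begin{lemma}\label{l:spheres}
\textup{(1)} $H_*\Omega^eS(\Sigma^eU)=W_e(U)$.

\textup{(2)} If $\widetilde H_*Y$ vanishes in weights less than $k$, then the Hurewicz map is bijective in weights less than $2k$.

\textup{(3)} Let $\mu\colon M\times Y\to Y$ be null on $M\times*$. If $\lambda\in H_*Y$ is spherical, then so is $\mu_*(y\otimes\lambda)$ for every homogeneous $y\in H_*M$.
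\end{lemma}

\begin{proof}
(1) By Lemma~\ref{l:loops}, $\Omega^e\Sigma^eS(U)$ is the free $E_e$-monoid on the pointed object $S(U)$. The functor $C_*$ takes it to the free $E_e$-algebra on $U$.

(2) Maps to a trivial square-zero extension are linear maps out of the derived indecomposables. These agree with $\widetilde C^*Y$ in weights less than $2k$, since the tensor powers of order at least two vanish there.

(3) Let $S$ be a sphere with cochains $\F\oplus\F\epsilon$. Then $C^*(M\times S)$ is the trivial square-zero extension of $C^*M$ by $C^*M\cdot\epsilon$. So the cofiber of $M\to M\times S$ has cochains the trivial extension $\F\oplus C^*M\cdot\epsilon$. It is a wedge of spheres, and the map $M\times S\to Y$ factors through it.
\end{proof}

\subsection{The delooping}

Let $E(n)$ be $\calB_\infty(n)\simeq E\Sigma_n$ in the equivariant case, and a point in the unordered case. Consider the simplicial vector spaces
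$$
A=\bigoplus_n\widetilde\F\bigl[\Sing(\calB_d^{(k)}(n)\times E(n))_+\wedge_{\Sigma_n}Z^{\wedge n}\bigr],\qquad
K_m=\bigoplus_n\widetilde\F\bigl[\Sing E(n)_+\wedge_{\Sigma_n}(\Sigma^mZ)^{\wedge n}\bigr].
$$
Since $\Sing$ commutes with fixed points, the homology of $A$ is $\calE_d^{(k)}(Z)$ or $\calU_d^{(k)}(Z)$. That of $K_m$ is $\calD(\Sigma^mZ)$ or $\calK(\Sigma^mZ)$.

Send a simplex $s$ of weight $n$ to $\sum s_I\otimes s_J$. The sum is over all decompositions $\{1,\ldots,n\}=I\sqcup J$, and $s_I$ retains only the discs and labels numbered by $I$. This makes $A$ and $K_m$ simplicial cocommutative coalgebras, and hence weighted spaces. The left action of $\calB_d\times E$ is by coalgebra maps, so $A$ is an $E_d$-monoid. Likewise $K_m$ is an $E_\infty$-monoid. The construction of $K_m$ takes wedges of label spaces to products up to equivalence. Applying it to the simplicial circle therefore gives $BK_m\simeq K_{m+1}$. Forgetting the discs is a map of $E_d$-monoids $A\to K_0$.

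The \emph{skeleton} $\sk Y\to Y$ is defined by discarding all heavy weights of $C^*Y$.

\begin{proposition}\label{p:deloop}
In both cases $A\simeq\Omega^d\sk K_d$, as $E_d$-monoids over $K_0$.
\end{proposition}

\begin{proof}
For $n<k$ the space $\calM_d^{(k)}(n)$ is equivariantly contractible. So $A\to K_0$ is an equivalence in light weights, and so is $B^dA\to K_d$. It remains to show that $C_*B^dA$ is acyclic in each weight $n\geq k$.

Replace discs by points and use the usual grid model of the iterated bar construction~\cite[\S13.1]{GKRW}. In multidegree $(q_1,\ldots,q_d)$ it consists of a rectangular grid, with $q_i$ rows in direction $i$, and a configuration in each cell. Inner faces merge adjacent rows. An outer face vanishes unless the outer row is empty. The possible positions of the walls form a convex set, so we may forget them. What remains is a simplex $s$ of configurations together with, for each $i$, an assignment of its points to rows. Points in earlier rows must have smaller $i$-th coordinate throughout $s$.

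A \emph{cut} of $s$ in direction $i$ is a non-empty proper subset of the points whose $i$-th coordinates are, throughout $s$, smaller than those of all the other points. The cuts in one direction are nested, so the stabilizer of $s$ fixes each of them. Assignments without empty rows correspond to sets of cuts, and the bar differentials omit one cut. Thus the normalized bar complex splits over the orbits of simplices $s$. The summand of $s$ is a tensor product of $d$ augmented chain complexes of simplices, and is acyclic unless $s$ has no cut at all.

Up to a shift by $d$, we are left with the quotient of the weight $n$ part of $A$ by the simplices that have a cut. These are the simplices subordinate to a $\Sigma_n$-invariant family of open subsets of $\calM_d^{(k)}(n)\times E(n)$. For $n\geq k$ the points of a configuration are not all equal, so this family is a cover. Apply the theorem of small simplices to each fixed point set. It shows that the inclusion of the small simplices is a $\Sigma_n$-equivariant weak equivalence, so the quotient is acyclic.
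\end{proof}

\section{Truncated monomial rings}\label{s:monomial}

Given an alphabet, let $R=\bigotimes_z\F[z]/(z^{a_z})$, let $R_{\geq k}$ be its ideal of heavy weights, and put $T=R/R_{\geq k}$. Tate's resolution~\cite{Tat} of $\F$ over $R$ is a commutative differential graded algebra $\calT=\bigotimes_z\calT_z$, free over $R$, with the following factors:
\begin{itemize}
\item if $a_z=\infty$, then $\calT_z=\F[z]\otimes\Lambda(e)$ with $\delta e=z$;
\item if $a_z=2$, and $p=2$ or $|z|$ is odd, then $\calT_z=\Lambda(z)\otimes\Gamma(e)$ with $\delta e^{(n)}=ze^{(n-1)}$;
\item otherwise $\calT_z=\F[z]/(z^{a_z})\otimes\Lambda(e)\otimes\Gamma(\phi)$ with $\delta e=z$ and $\delta\phi^{(q)}=z^{a_z-1}e\phi^{(q-1)}$.
\end{itemize}
It is multigraded by the letters. The algebra $\calF=T\otimes_R\calT$ represents the derived tensor product $T\otimes_R\F$.

In each multidegree $n_z\geq1$ the factor $\calT_z$ has a basis $\xi_z,\ \delta\xi_z$ of two monomials. In the second case $\xi_z=e^{(n_z)}$. In the other cases, in the notation of \eqref{eq:bch}, $\xi_z=z^{r-1}e\phi^{(q)}$ if $r>0$, and $\xi_z=\phi^{(q)}$ if $r=0$. The coefficients of $\xi_z$ and $\delta\xi_z$ in $R$ have weights $b_z$ and $b_z+c_z$. The total cohomological degree of $\xi_z$ is $n_z|z|-h_z$. So in multidegree $\bn$ the algebra $\calT$ has the basis
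$$
m_J=\prod_{z\in J}\delta\xi_z\prod_{z\in\supp\bn\setminus J}\xi_z,\qquad J\subset\supp\bn,
$$
and $\delta m_J=\sum_{t\notin J}\pm m_{J\cup t}$. The coefficient of $m_J$ in $R$ has weight $\rho(J)$. Hence $m_J$ survives in $\calF$ exactly when $\rho(J)<k$.

\begin{lemma}\label{l:tor}
The monomials $m_{J\setminus v}$, for the critical pairs $(\bn,J)$ with pivot $v$, are cocycles of $\calF$. They form a basis of its cohomology in positive weights, and the product of any two of them is zero in $\calF$. In particular the dual of this cohomology is $\Sigma^d\calH(\calA)$.
\end{lemma}

\begin{proof}
Since $c_v$ is minimal, adding any letter to $J\setminus v$ raises the load to at least $k$. So $m_{J\setminus v}$ is a cocycle. In multidegree $\bn$, the quotient of $\calF$ by these cocycles has a basis consisting of $m_I$ and $m_{I\cup v}$, with $v\notin I$ and $\rho(I\cup v)<k$. It is the cone of an isomorphism, and so is acyclic.

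We have $c_v<k\leq\rho(J\setminus v)+c_v$, so $\rho(J\setminus v)>0$. Every non-zero summand of a load is at least $c_v$, because $b_z>0$ implies $b_z\geq w_z=c_z$. Therefore $2\rho(J\setminus v)\geq\rho(J\setminus v)+c_v\geq k$. Thus a product of two of our cocycles has a heavy coefficient.
\end{proof}

Now let $p=2$. The algebra $\Ext_R(\F,\F)$ has a generator $\partial_z$ for each letter. It acts on $\calT$ as the $R$-linear chain map that lowers the exponent of $e$ in $\calT_z$ by one. The connecting map identifies the positive weight cohomology of $\calF$ with that of $R_{\geq k}\calT$. For a minimal monomial generator $g$ of $R_{\geq k}$, the coefficient of $g\cdot1$ is a functional on $R_{\geq k}\calT$ that kills coboundaries. It defines a class $g^*\in H(\calF)^\vee=\Ext_R(T,\F)$, of weight less than $2k$.

\begin{lemma}\label{l:module}
For $p=2$, the basis dual to that of Lemma~\ref{l:tor} consists of classes $\partial^\alpha g^*$, where $\partial^\alpha$ is a monomial in the $\partial_z$. If all heights are $2$, then the class for $(\bn,J)$ has $g=\prod_{z\in J}z$, with $\alpha_z=n_z-1$ for $z\in J$ and $\alpha_z=n_z$ otherwise.
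\end{lemma}

\begin{proof}
The connecting map sends $m_{J\setminus v}$ to $\delta m_{J\setminus v}$, in which $m_J$ is the only term whose index contains $v$. So the dual basis is given by the coefficients of the monomials $m_J$. Write $m_J=g\prod e_z^{(\alpha_z)}$ with $g\in R$. Here $c_z=w_z$ for all $z$, so every letter of $g$ has weight at least $w_v$. As $\rho(J)-w_v<k\leq\rho(J)$, the monomial $g$ is a minimal generator of $R_{\geq k}$. The coefficient of $m_J$ is then $\partial^\alpha g^*$.
\end{proof}

When $R$ is a polynomial ring, this is the Eliahou--Kervaire basis~\cite{EK} for a stable ideal.

\section{Proof of Theorems~\ref{t:equiv} and~\ref{t:present}}\label{s:proof_equiv}

In this section $E(n)=\calB_\infty(n)$. Write $Y(R)$ for the weighted space given by a strictly graded commutative algebra $R$ with zero differential. Every primitive class in $H_*Y(R)$ is spherical, since it is an algebra map $R\to\F\oplus\F\epsilon$.

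Suppose that $R$ is a tensor product of monogenic algebras of finite height as in Section~\ref{s:monomial}, with arbitrary positive weights. Tate's resolution shows that $\Omega Y(R)=Y(R')$, where $R'$ is a tensor product of exterior and divided power algebras. Over $\F_p$ such an algebra is again a tensor product of monogenic algebras of finite height. We record two consequences. First, all primitives in an iterated loop space of a sphere are spherical. Second, for $p$ odd and $|z|$ even,
\begin{equation}\label{eq:split}
\Omega Y\bigl(\F[z]/(z^a)\bigr)\simeq S'\times\Omega S'',
\end{equation}
where $S'$ and $S''$ are spheres of degrees $|z|-1$ and $a|z|-1$ and of weights $w_z$ and $aw_z$. Indeed, both sides have cochains $\Lambda(e)\otimes\Gamma(\phi)$.

\begin{proposition}\label{p:formal}
Let $T$ be the truncated ring of the alphabet $\calA_{DL}$. Then $\sk K_d\simeq Y(T)$. Under this equivalence the sphere dual to a letter $z$ is adjoint to a map representing $y_z\in H_*K_0$.
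\end{proposition}

\begin{proof}
A basis element $x$ has weight 1, so it is represented by a map $S(x)\to K_0$. For every $e$ this map extends to a map of $E_e$-monoids $\Omega^eS(\Sigma^ex)\to K_0$. Given $I$, take $e$ so large that all the operations in $Q^Ix$ are defined and additive on the source. The diagonal is an $E_e$-map, so $Q^Ix$ is primitive there, and hence spherical. Thus $Q^Ix$ is spherical in $K_0=\Omega^dK_d$.

Now let $I$ be admissible of excess at least $|x|+d$, and of any length. Homology suspension $\sigma$ commutes with the operations up to sign. So adjunction gives a map from a sphere to $K_d$ representing $\zeta=\pm Q^I\sigma^dx$. If $p=2$ or $|\zeta|$ is odd, let $Y_\zeta$ be this sphere. Otherwise extend the map to the free monoid on the sphere, whose cochains are $\Gamma(z)$. Then restrict it to $Y_\zeta=Y(\F[z]/(z^p))$ along the quotient map of $\Gamma(z)$. In this case $H_*Y_\zeta$ maps onto the span of $1,\zeta,\ldots,\zeta^{p-1}$.

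Multiplying these maps in the monoid $K_d$ gives a map $\prod Y_\zeta\to K_d$. By Theorem~\ref{t:DL}, applied to $\Sigma^dZ$, it is an isomorphism in homology. Discarding the heavy weights in $\bigotimes C^*Y_\zeta$ leaves $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
Put $X=Y(T)$, $P_z=Y(\F[z]/(z^{a_z}))$, $P=\prod P_z=Y(R)$, and $\calH=\calH(\calA_{DL})$. By Propositions~\ref{p:deloop} and~\ref{p:formal}, $\calE_d^{(k)}(Z)=H_*\Omega^dX$.

The fiber $F$ of $X\to P$ has cochains $\calF$. By Lemma~\ref{l:tor}, the unit and the cocycles $m_{J\setminus v}$ span a quasi-isomorphic square-zero subalgebra. So $F\simeq S(\Sigma^d\calH)$, and $H_*\Omega^dF=W_d(\calH)$.

Since $(a_z-1)w_z<k$, each inclusion $P_z\to P$ lifts to $X$. Put $\calL_z=H_*\Omega^dP_z$. The product of the maps $\calL_z\to H_*\Omega^dX$ is a section of $H_*\Omega^dX\to H_*\Omega^dP$. Lemma~\ref{l:loops}(2), applied to $\Omega^dF\to\Omega^dX\to\Omega^dP$, now gives the stated decomposition. If $a_z=2$, then $P_z$ is a sphere and $\calL_z=W_d(y_z)$. Otherwise apply $\Omega^{d-1}$ to \eqref{eq:split}.
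\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:present}]
We keep this notation and grade everything by the letters. For $\lambda\in\pi_*F$ let $\bar\lambda\in H_*\Omega^dF\subset H_*\Omega^dX$ be the class of its adjoint, and let $h(\lambda)\in H_*F$ be its Hurewicz image. For a minimal heavy set $J$ put $g_J=\prod_{z\in J}z$. By Lemma~\ref{l:spheres}(2) there is a unique $\lambda$ with $h(\lambda)=g_J^*$. We define $\{J\}=\bar\lambda$.

\smallskip
\emph{Brackets.} We claim that for each $\lambda$ and each letter $z$ there is $\mu\in\pi_*F$ with
\begin{equation}\label{eq:bracket}
\bar\mu=[y_z,\bar\lambda],\qquad h(\mu)=\partial_zh(\lambda).
\end{equation}
Let $S$ be the source of $\lambda$, with cochains $\F\oplus\F\epsilon$. The projection $P_z\vee S\to P_z$ maps to $X\to P$, so it suffices to prove the claim for this projection. By Tate's resolution its fiber has cochains $\F\oplus\epsilon\,\Gamma(e)$, and so is a wedge of spheres. Let $\mu$ be the sphere dual to $\epsilon e$. Then $h(\mu)=\partial_zh(\lambda)$. The projection has a section, so $\bar\mu$ is non-zero in $H_*\Omega^d(P_z\vee S)=W_d(y_z,\bar\lambda)$. It is linear in each generator and has degree $|y_z|+|\bar\lambda|+d-1$. The bracket is the only such class, and the claim follows.

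By \eqref{eq:bracket} and Lemma~\ref{l:module}, the classes \eqref{eq:iterated} come from elements of $\pi_*F$ whose Hurewicz images form a basis of $\widetilde H_*F$. These elements define an equivalence $S(\Sigma^d\calH)\to F$. This proves the last assertion of the theorem, and shows that the stated classes generate.

\smallskip
\emph{The relations hold.} On two letters, $X$ is a product of two spheres if the pair is light, and a wedge of two spheres if it is heavy. In the multidegree and degree of $[y_z,y_{z'}]$, the homology of $\Omega^dX$ is zero in the first case and is spanned by the bracket in the second. This gives \eqref{eq:two}.

The left side of \eqref{eq:jacobi} lies in $W_d(\calH)$, in the square-free multidegree $L$. Each generator of $\calH$ has heavy support. A heavy set has at least two letters, so by hypothesis $L$ contains no two disjoint heavy sets. Hence this part of $W_d(\calH)$ lies in $\calH$, and the relation can be checked in $H_*F$. There the left side is $\sum\partial_zg^*_{L\setminus z}$, summed over those $z$ for which $L\setminus z$ is heavy. This functional sends $\omega\in R_{\geq k}\calT$ to the coefficient of $\prod_{z\in L}z$ in $\delta\omega$, so it vanishes on cocycles.

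\smallskip
\emph{The relations suffice.} Let $\calE'$ be the $W_d$-algebra with the stated presentation. Formula \eqref{eq:iterated} defines a ring map
\begin{equation}\label{eq:span}
W_d(\calH)\otimes\bigotimes_zW_d(y_z)\longrightarrow\calE',
\end{equation}
whose composite with $\calE'\to\calE_d^{(k)}(Z)$ is bijective. It remains to show that \eqref{eq:span} is onto.

In the Lie subalgebra of $\calE'$ generated by the $y_z$ and the long brackets, let $\mathfrak f$ be the ideal generated by the long brackets. By \eqref{eq:two}, every Lie monomial in the generators either is some $y_z$ or lies in $\mathfrak f$. For the same reason the operators $\ad(y_z)$ commute on $\mathfrak f/[\mathfrak f,\mathfrak f]$. This quotient is therefore spanned by expressions \eqref{eq:iterated} with $J$ minimal heavy, though $J$ need not contain the pivot $v$ of $\bn$.

Suppose that $v\notin J$. As $v$ has minimal weight in $\supp\bn$, the set $L=J\cup v$ satisfies the condition in \eqref{eq:jacobi}. That relation rewrites $[y_v,\{J\}]$ as a sum of terms whose long brackets contain $v$. So the critical pairs span $\mathfrak f/[\mathfrak f,\mathfrak f]$. By induction on weight they generate the Lie algebra $\mathfrak f$, which is thus contained in the image of $W_d(\calH)$.

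By Theorem~\ref{t:cohen}, the ring $\calE'$ is generated by iterated operations on Lie monomials. Each of these lies in the image of $W_d(\calH)$ or of some $W_d(y_z)$. So \eqref{eq:span} is onto.
\end{proof}

\section{Proof of Theorem~\ref{t:unord}}\label{s:proof_unord}

Now $E(n)$ is a point, $p=2$ and $d\geq2$. Put $X=\sk K_d$ and $F=\fib(X\to K_d)$, so that $\calU_d^{(k)}(Z)=H_*\Omega^dX$. Note that $k\leq N<2k$, and that a power of 2 is light exactly when it is less than $N$. Two bigraded vector spaces have the \emph{same size} if their dimensions agree in each degree and weight.

\begin{definition}
A \emph{core} is a map $G\to K_m$ that sends $H_*G$ isomorphically onto $\calS_m$.
\end{definition}

By Theorem~\ref{t:sym} a core is an equivalence in weights less than $N$. We will obtain a core of $K_{d-1}$ from $X$, and then descend through cores of $K_{d-2},\ldots,K_0$.

\begin{lemma}\label{l:cohomology}
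Let $m\geq1$. Let $\Lambda_0$ be the exterior algebra on classes of degree and weight $1$ indexed by those $x$ with $m+|x|=1$. Then
$$
H^*K_m=\Lambda_0\otimes\F[u:u\in\calA_m]\otimes R'',
$$
where $R''$ is polynomial on classes of weight at least $N$. The spectral sequence \eqref{eq:EM} for $K_m$ collapses. The generators can be chosen so that, for every core, $H^*G$ is the quotient of $H^*K_m$ by the generators of $R''$ and the classes $u^{N/w_u}$.
\end{lemma}

\begin{proof}
The simplicial Hopf algebra $K_m$ is the symmetric algebra on $\widetilde\F[\Sigma^mZ]$, and this simplicial vector space splits according to its homology. So it suffices to consider a factor $K(r)$, with homology $\calK(S^r)$, where $r=m+|x|$. The case $r=1$ gives $\Lambda_0$.

Let $r\geq2$. Prefixing to a Steenrod sequence the degree of its class doubles both degree and weight. Each sequence of excess $r$ arises in exactly one way by iterating this operation on a sequence of smaller excess. Hence $\calK(S^r)$ has the size of a polynomial algebra on the sequences of excess less than $r$. The bar construction $K(r)=BK(r-1)$ gives a multiplicative spectral sequence $\Ext_{\calK(S^{r-1})}(\F,\F)\Rightarrow H^*K(r)$. It starts from just this polynomial algebra. So it collapses, and $H^*K(r)$ is polynomial. Comparison of sizes also shows that \eqref{eq:EM} collapses, including for $r=1$.

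All squares vanish in the augmentation ideal of $H_*K_m$. So its dual is primitively generated~\cite[\S4]{MM}, and we choose primitive generators. The stated quotient is then a Hopf algebra. Its dual is a subalgebra of $H_*K_m$ containing all light weights, and hence containing $\calS_m$. By the count above, restricted to sequences of weight less than $N$, the two have the same size. So they are equal.
\end{proof}

\begin{lemma}\label{l:first}
There is a map $S=S(\Sigma^d\calH(\calA_d))\to F$, injective in homology, such that
$$
G=\fib(S\to X)\longrightarrow\fib(F\to X)=K_{d-1}
$$
is a core.
\end{lemma}

\begin{proof}
Let $R$, $T$ and $\calF$ be as in Section~\ref{s:monomial} for the alphabet $\calA_d$, so that $H^*K_d=R\otimes R''$. A polynomial ring in one variable is a free $E_1$-algebra, and the multiplication of $C^*K_d$ is an $E_1$-map. Hence $R\otimes R''\simeq C^*K_d$ as $E_1$-algebras. Discarding heavy weights gives a compatible equivalence $T\simeq C^*X$. Therefore
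$$
H_*F=H(\calF)^\vee\otimes\Ext_{R''}(\F,\F)
$$
as a module over $H_*K_{d-1}=\Ext_R(\F,\F)\otimes\Ext_{R''}(\F,\F)$.

The classes $g^*\otimes1$ have weight less than $2k$, so they are spherical by Lemma~\ref{l:spheres}(2). The classes $\partial_u$ are light, so they lift to $H_*\Omega X$. The action $\Omega X\times F\to F$ is null on $\Omega X\times*$. By Lemmas~\ref{l:spheres}(3) and~\ref{l:module}, the positive weight part of $H(\calF)^\vee\otimes1$ has a basis of spherical classes. Representatives of these classes define the map $S\to F$.

By construction, the composite $T\otimes_R\F\to C^*F\to C^*S$ is an equivalence of $T$-modules. Applying $\F\otimes_T-$ shows that
$$
\F\otimes_R\F\longrightarrow C^*K_{d-1}\longrightarrow C^*G
$$
is an equivalence. So $H_*G$ has the size of $\Ext_R(\F,\F)$, which is that of $\calS_{d-1}$. The monoid map $\Omega X\to K_{d-1}$ is an equivalence in light weights and factors through $G$. Thus the image of $H_*G$ contains $\calS_{d-1}$, and $G$ is a core.
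\end{proof}

\begin{lemma}\label{l:step}
Let $m\geq1$, and let $G\to K_m$ be a core with fiber $F'$. There are linearly independent classes $t_u\in H_*F'$, for $u\in\calA_m$, of weight $N$ and degree $N|u|/w_u-1$, with the following property. For any map $\Pi=\prod_uS(t_u)\to F'$ representing $t_u$ on the $u$-th factor, the induced map $G'=\fib(\Pi\to G)\to K_{m-1}$ is a core.
\end{lemma}

\begin{proof}
We compare the spectral sequences \eqref{eq:EM} for $G$ and $K_m$, using Lemma~\ref{l:cohomology}. The Ext algebra of $\F[u]/(u^a)$ is $\Lambda(\partial_u)\otimes\F[\chi_u]$ for $a>2$. For $a=2$ it is $\F[\partial_u]$, and we put $\chi_u=\partial_u^2$. Here $a=N/w_u$, so $\chi_u\in\Ext^2$ has weight $N$ and total degree $N|u|/w_u-2$.

Thus $\Ext_{H^*G}(\F,\F)$ is generated in weights at most $N$, and is free over $\F[\chi_u:u\in\calA_m]$. Its quotient by the $\chi_u$ has the size of $\calS_{m-1}$. In weights at most $N$, the map to $\Ext_{H^*K_m}(\F,\F)$ has kernel spanned by the $\chi_u$, and is bijective on $\Ext^s$ for $s\geq3$. All differentials land in such $\Ext^s$, and those for $K_m$ vanish. So the differentials for $G$ vanish in these weights. By multiplicativity they vanish everywhere.

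Lift $\chi_u$ to $H_*\Omega G$. The image of the lift in $H_*K_{m-1}$ has filtration at least 3. By the bijectivity just noted, we can correct the lift in filtration at least 3 so that its image is zero. Now $\Omega F'$ has no reduced homology in weights less than $N$. By Lemma~\ref{l:loops}(2), the sequence $C_*\Omega F'\to C_*\Omega G\to C_*K_{m-1}$ is therefore a cofiber sequence of complexes in weight $N$. So the corrected lift comes from $H_*\Omega F'$, which in this weight is isomorphic to $H_{*+1}F'$. This defines $t_u$. These classes are independent because the $\chi_u$ are.

The algebra $H_*\Omega\Pi$ is polynomial, and its generators map to the lifts of the $\chi_u$. Hence $H_*\Omega G$ is free over it. By Lemma~\ref{l:loops}(2), $H_*G'=\F\otimes_{H_*\Omega\Pi}H_*\Omega G$, which has the size of $\calS_{m-1}$. The monoid map $\Omega G\to K_{m-1}$ factors through $G'$, so the image of $H_*G'$ contains $\calS_{m-1}$. Thus $G'$ is a core.
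\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unord}]
Put $G_d=X$, $F_d=F$ and $\Pi_d=S$. Once a map $\Pi_m\to F_m$ is given, define
$$
G_{m-1}=\fib(\Pi_m\to G_m),\qquad F_{m-1}=\fib(\Pi_m\to F_m).
$$
Then $F_{m-1}\to G_{m-1}\to K_{m-1}$ is a fiber sequence. It receives a map from the fiber sequence $\Omega F_m\to\Omega G_m\to K_{m-1}$.

We construct the maps $\Pi_m\to F_m$ by descending induction, keeping them injective in homology of weight $N$. As $N<2k$, they are then injective on homotopy groups of weight $N$. So $\Omega F_m\to F_{m-1}$ is onto on these groups. Suppose that the construction has reached a core $G_m$ with $1\leq m<d$; Lemma~\ref{l:first} provides the first one. The classes $t_u$ of Lemma~\ref{l:step} are spherical. By the surjectivity at the earlier stages, their spheres lift to the monoid $\Omega^{d-m}F$. Multiplying the lifts gives
$$
\Pi_m=\prod_{u\in\calA_m}S(t_u)\longrightarrow\Omega^{d-m}F\longrightarrow F_m .
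$$
This map is injective in homology of weight $N$, and $G_{m-1}$ is a core by Lemma~\ref{l:step}.

Each map $\Pi_m\to G_m$ thus comes with a lift to $\Omega^{d-m}X$. For $1\leq m\leq d$ the lift gives a ring map $H_*\Omega^m\Pi_m\to H_*\Omega^dX$. Also, $H_*\Omega^dX\to H_*G_0=\calS_0$ is onto, since its image in $H_*K_0$ is a subalgebra containing all light weights. Choose a linear section. We claim that for $0\leq m\leq d$ the composite
$$
H_*\Omega^m\Pi_m\otimes\dots\otimes H_*\Omega\Pi_1\otimes\calS_0\xrightarrow{\ \text{product}\ }H_*\Omega^dX\longrightarrow H_*\Omega^mG_m
$$
is bijective. This is clear for $m=0$. The step from $m-1$ to $m$ is Lemma~\ref{l:loops}(2) for the principal fibration
$$
\Omega^m\Pi_m\longrightarrow\Omega^mG_m\longrightarrow\Omega^{m-1}G_{m-1},
$$
because the claim for $m-1$ supplies a lift of a basis of the homology of its base.

The case $m=d$ is the theorem. Indeed, $H_*\Omega^d\Pi_d=W_d(\calH(\calA_d))$, and for $m<d$ we have $H_*\Omega^m\Pi_m=\bigotimes_uW_m(\theta_u)$ with $|\theta_u|=|t_u|-m$. For $Z=S^0$ the section on $\calS_0=\F_2[x]$ can be chosen multiplicative. As $H_*\Omega^dX$ is commutative, the isomorphism is then one of algebras.
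\end{proof}

\section{Application: symmetric groups and symmetric products}\label{s:application}

In this section $p=2$ and $Z=S^0$, and $x$ is the class of one point. The kernel of $H^*(B\Sigma_n)\to H^*_{\Sigma_n}(\calM_d^{(k)}(n))$ is the Fadell--Husseini index of $\calM_d^{(k)}(n)$. The following statement determines it by duality.

\begin{corollary}\label{c:index}
The image of $\bigoplus_nH_*^{\Sigma_n}(\calM_d^{(k)}(n))$ in $\bigoplus_nH_*(B\Sigma_n)$ is the polynomial algebra on those classes $Q_{i_1}\cdots Q_{i_r}x$, with $r\geq0$ and $1\leq i_1\leq\dots\leq i_r$, in which fewer than $\log_2k$ of the indices are at least $d$.
\end{corollary}

\begin{proof}
We use the notation of Section~\ref{s:proof_equiv}. For $p=2$ the map $X\to K_d$ factors through $P$, which is a direct factor of $K_d$. Since $H_*\Omega^dX\to H_*\Omega^dP$ is onto, the image is $\bigotimes_zW_d(y_z)$. In lower indices, the $y_z$ are the non-decreasing words of light weight with all indices at least $d$. Now apply Theorem~\ref{t:cohen}, or the equality $W_1(y_z)=\F_2[y_z]$ if $d=1$.
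\end{proof}

\begin{corollary}\label{c:SP}
For $d\geq2$ and $k\geq2$ there is an isomorphism of graded vector spaces
$$
H_*\bigl(\Omega^d_0SP^{k-1}(S^d);\F_2\bigr)\cong W_d\bigl(\calH(\calA_d)\bigr)\otimes\bigotimes_{m=2}^{d-1}\ \bigotimes_{u\in\calA_m}W_m(\theta_u).
$$
\end{corollary}

\begin{proof}
By~\cite[Proposition~1.5]{Kal1}, the left side is the colimit of the groups $H_*(\calM_d^{(k)}(n)/\Sigma_n)$ under adding a distant point. Adding a point is multiplication by $x$. Apply Theorem~\ref{t:unord}, noting that $\calA_1$ is empty.
\end{proof}

\begin{example}
(a) For $k=2$ the right side is the homology of $\prod_{m=2}^d\Omega^mS^{2m-1}$, in agreement with the EHP sequence.

(b) For $d=2$ there is one letter and one critical pair, of weight $k$ and degree $2k-3$. We recover the homology of $\Omega^2S^{2k-1}$, as in~\cite{Vas,GKY}.

(c) Let $d=k=3$, so that $N=4$. Write $(i,w)$ for degree $i$ and weight $w$. The alphabet $\calA_3$ has two letters, of types $(3,1)$ and $(5,2)$. There are five critical pairs, of types $(4,3)$, $(5,3)$, $(6,4)$, $(8,5)$ and $(9,5)$. The alphabet $\calA_2$ has one letter, and its class $\theta$ has type $(5,4)$. Hence
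$$
\bigoplus_nH_*\bigl(\calM_3^{(3)}(n)/\Sigma_n;\F_2\bigr)\cong\F_2[x]\otimes W_3\bigl(\calH(\calA_3)\bigr)\otimes W_2(\theta).
$$
For instance, the mod 2 Poincar\'e polynomial of $\calM_3^{(3)}(4)/\Sigma_4$ is $1+t^4+2t^5+t^6$.
\end{example}

\end{document}
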